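\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cof}{\operatorname{cofibre}}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[The homology of rearrangement groups]{Trees, stable splittings and the homology of rearrangement groups of fractals}
\author{Claude}
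\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integral homology of the Thompson-like groups attached to the basilica, the rabbits, the airplane, the Vicsek fractals and the Wa\.zewski dendrites. In each case the classifying space splits stably as a wedge indexed by finite trees. As an application, we show that the Schur multiplier of the basilica Thompson group has infinite rank.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The aim of this paper is to extend the computation of the homology of Thompson's groups to their analogues acting on tree-like fractals.

\medskip
Thompson's groups $F$, $T$ and $V$ act on the interval, the circle and the Cantor set. Their integral homology was determined by Brown and Geoghegan \cite{BG}, by Ghys and Sergiescu \cite{GS}, and by Szymik and Wahl \cite{SW}, respectively. Li \cite{Li} has since extended the last computation to topological full groups. Belk and Forrest introduced a group $T_B$ of the same kind acting on the basilica Julia set \cite{BF1}, and then a general theory of \emph{rearrangement groups} of fractals \cite{BF2}. Their main examples are the rabbit groups $R_n$, with $R_2=T_B$, the Vicsek groups $W_n$ and the airplane group $T_A$. Tarocchi added the groups $G_n$ acting on the Wa\.zewski dendrites \cite[Chapter 4]{Ta2}.

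The abelianisations of $T_B$, $T_A$ and $G_n$ are computed in \cite{BF1}, \cite{Ta1} and \cite{Ta2}. It is also known that the Vicsek groups are of type $F_\infty$ \cite{BF2}, whereas $T_B$ is not of type $FP_2$, by a theorem of Witzel and Zaremsky \cite{WZ}. As far as we know, the homology of all these groups has remained undetermined in every degree above one. We will describe it in all degrees.

\medskip
The answer is easiest to state for the basilica. A \emph{plane tree} is a finite tree with a cyclic order on the edges at each vertex, so that a vertex of valence $k$ has $k$ \emph{corners}. A \emph{decorated tree} is a plane tree with at least one edge, in which every corner carries one of the symbols $1,\alpha_q,\beta_q$ ($q\geq 1$), and no corner at a leaf carries $1$. We give these symbols the degrees $0,q,q$. For a decorated tree $t$, let $|t|$ be its total degree and let $r(t)$ be the order of its automorphism group, which is cyclic. Let $\ZZ_t$ be the group $\ZZ$ on which a generator of this cyclic group acts by the sign $(-1)^{(r(t)-1)|t|/r(t)}$.

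\begin{thm}\label{thm:basilica}
For every $q$ there is an isomorphism
\[
H_q(T_B)\;\cong\; H_q(T)\,\oplus\,\widetilde H_q(\ZZ/2)\,\oplus\,\bigoplus_t H_{q-|t|}\big(\ZZ/r(t);\ZZ_t\big),
\]
where $t$ ranges over the isomorphism classes of decorated trees.
\end{thm}

Thus a tree with trivial sign contributes $\ZZ$ in degree $|t|$ and $\ZZ/r(t)$ in degrees $|t|+1,|t|+3,\dots$. A tree with non-trivial sign contributes $\ZZ/2$ in degrees $|t|,|t|+2,\dots$. Since a group of type $FP_2$ has finitely generated $H_2$, the following consequence of this theorem and its analogue for the rabbits sharpens the result of Witzel and Zaremsky.

\begin{cor}\label{cor:infinite}
The Schur multiplier $H_2(T_B)$ is isomorphic to $\bigoplus_\NN(\ZZ\oplus\ZZ/2)$. The group $H_q(R_n)$ has infinite rank for all $n\geq2$ and $q\geq2$.
\end{cor}

To prove these results we regard a fractal as a tree of circles and branch points, each of which carries a permutation group. This leads to three general constructions. A group of \emph{basilica type} is built from two transitive permutation groups $\Gamma$ and $\Gamma'$. A group of \emph{dendrite type} or of \emph{Vicsek type} is built from one $2$-transitive permutation group $\Gamma$ and an involution in it. The examples arise as follows, with $T$ acting on the dyadic points of the circle and $\Sigma_n$ on $n$ letters:
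\[
\begin{array}{c|cccc}
\text{group} & R_n & T_A & G_n & W_n\\ \hline
\text{type} & \text{basilica} & \text{dendrite} & \text{dendrite} & \text{Vicsek}\\
\text{permutation groups} & T,\ \Sigma_n & T & \Sigma_n & \Sigma_n
\end{array}
\]
These constructions are finitary relatives of the groups of Burger--Mozes \cite{BM} and Smith \cite{Sm}, and of the kaleidoscopic groups of \cite{DMW}. The full homeomorphism groups of the Julia sets above have been described from this point of view in \cite{Ne} and \cite{DT}.

\medskip
Suppose that $\Gamma$ acts on $X$, and that $v$ is a vertex of a tree with set of incident edges $S$. We write
\[
Y_v=\Inj(S,X)_{h\Gamma}
\]
for the homotopy orbit space of the set of injections $S\to X$. For groups of basilica type, the vertices of our trees are coloured alternately by $\Gamma$ and $\Gamma'$, and we use the colour of $v$ in this formula. Call $v$ \emph{small} if it has valence one or, for the dendrite and Vicsek types, valence one or two. If $v$ is small, $Y_v$ is the classifying space of the stabiliser of one or two points, and we let $\widehat Y_v$ be this pointed space. Otherwise we put $\widehat Y_v=(Y_v)_+$.

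\begin{thm}[Splitting theorem, basilica type]\label{thm:B}
Let $G$ be the group of basilica type associated to $\Gamma$ and $\Gamma'$. There is an equivalence of spectra
\[
\Sigma^\infty_+BG\;\simeq\;\Sigma^\infty_+(B\Gamma\vee B\Gamma')\ \vee\ \bigvee_t\Sigma^\infty E(t)_{h\Aut(t)},
\qquad E(t)=\bigwedge_v\widehat Y_v ,
\]
where $t$ ranges over the isomorphism classes of finite coloured trees with at least two vertices.
\end{thm}

For the other two types we need \emph{trees with legs}. Such a tree $\tau$ is either a non-empty finite tree with a finite set of legs attached to each vertex, or the exceptional tree $\eta$. The latter has one leg, no vertices, and an automorphism of order two which reverses the leg. Legs count as incident edges in the definitions of valence and of $Y_v$. We write $F_d$ for the $d$-ary version of $F=F_2$, acting on the interval $[0,2]$.

\begin{thm}[Splitting theorem, dendrite and Vicsek types]\label{thm:DV}
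Let $G$ be a group of dendrite type and $d=2$, or a group of Vicsek type and $d=3$. There is an equivalence of spectra
\[
\Sigma^\infty_+BG\;\simeq\;\bigvee_\tau\Sigma^\infty E(\tau)_{h\Aut(\tau)},
\]
where $\tau$ ranges over the isomorphism classes of trees with legs, and
\[
E(\tau)=\bigwedge_v\widehat Y_v\ \wedge\bigwedge_{\textup{inner edges}}(BF_d)_+\ \wedge\ \bigwedge_{\textup{legs}}BF_d .
\]
Reversing an edge acts on $F_d$ through the reflection of the interval.
\end{thm}

In contrast with Corollary \ref{cor:infinite}, only finitely many trees now contribute in each degree.

\begin{cor}\label{cor:finite}
\begin{enumerate}
\item[(i)] The homology of $T_A$, $G_n$ and $W_n$ is finitely generated in each degree.
\item[(ii)] We have $H_2(T_A)\cong\ZZ^7\oplus(\ZZ/2)^4$, $H_2(G_3)\cong(\ZZ/2)^5$, and $H_2(G_n)\cong(\ZZ/2)^6$ for $n\geq4$.
\item[(iii)] For $n\geq 2q+2$ we have $H_q(G_n)\cong H_q(G_{n+1})$ and $H_q(W_n)\cong H_q(W_{n+1})$.
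\end{enumerate}
\end{cor}

Our starting point is familiar from the study of finiteness properties. We present $G$ as the group of fractions of a category, as Thumann does for operad groups \cite{Thu}. We filter by size, following Brown \cite{Br1}, and reduce to elementary expansions, following Stein \cite{St}. The layers of the filtration then decompose stably, by the argument used for polyhedral products in \cite{BBCG}. The main point is that these decompositions can be realised by maps into $\Sigma^\infty_+BG$ itself. This depends on the tree structure, and we make no claim about arbitrary rearrangement groups.

\medskip
The paper is organised as follows. Section \ref{sec:review} recalls the rearrangement groups and the facts about Thompson's groups that we need. In Section \ref{sec:trees} we define the three types of groups and identify the examples. In Section \ref{sec:layers} we compute the layers of the filtration. Section \ref{sec:B} treats the groups of basilica type, and Section \ref{sec:DV} the other two types. Two standard lemmas on classifying spaces, which do not involve trees, are proved in the Appendix.

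\section{Review of rearrangement groups}\label{sec:review}

In this section we fix the definitions of the groups under consideration. Throughout the paper, homology has integer coefficients unless indicated otherwise, and homotopy orbits of pointed spaces are taken in the pointed sense.

\subsection{Replacement systems}
A \emph{replacement system} \cite{BF2} consists of a finite directed \emph{base graph} with coloured edges and, for each colour, a \emph{replacement graph} with an initial and a terminal vertex. To expand an edge is to substitute for it the replacement graph of its colour. Expanding all edges indefinitely produces a compact \emph{limit space}. Every edge occurring in this process determines a \emph{cell} of the limit space, and the interiors of two cells of the same colour are canonically homeomorphic.

A \emph{graph pair diagram} is an isomorphism of coloured directed graphs between two finite expansions of the base graph. It induces a homeomorphism of the limit space, which is canonical on the cell of each edge. These homeomorphisms form the \emph{rearrangement group}.

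\subsection{The examples}
By the \emph{$n$-star} we mean the graph with $n$ edges directed away from a common centre.
\begin{enumerate}
\item[(a)] For $R_n$, $n\geq2$, the base graph is a vertex with $n$ loops. An edge is replaced by a directed path of length two with $n-1$ loops at its midpoint. The group $R_2$ is $T_B$.
\item[(b)] For $T_A$, the base graph is a directed cycle of two red edges, with a blue edge leaving each of its two vertices. A blue edge is replaced by this same graph, the two free ends being the initial and terminal vertices. A red edge is replaced by a directed red path of length two with a blue edge leaving its midpoint.
\item[(c)] For $G_n$, $n\geq3$, the base graph is the $n$-star. An edge is replaced by the $n$-star, with two of its ends as initial and terminal vertices.
\item[(d)] For $W_n$, $n\geq3$, the base graph is the $n$-star. An edge is replaced by an $n$-star together with an edge from the initial vertex to one end of the star. Another end of the star is the terminal vertex.
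\end{enumerate}
The blue replacement graph in (b) has an involution exchanging the initial and terminal vertices. So does the replacement graph in (c), where we take the involution which fixes the other ends. We call the induced homeomorphism of a cell its \emph{reversal}.

\subsection{Thompson's groups}\label{sec:thompson}
Let $\cE_{d,r}$ be the category whose objects are the rows of $m$ segments, with $m\geq r$ and $m\equiv r \pmod{d-1}$. A morphism is a finite iterated subdivision of segments into $d$ parts, that is, a planar $d$-ary forest. We take the object $r$ as base point. By Lemma \ref{lem:fractions}, $B\cE_{d,r}$ is a classifying space for the $d$-ary Thompson group of the interval $[0,r]$. Reversing the rows induces conjugation by the reflection. For every $r$ this group is isomorphic to $F_d$, and its homology is finitely generated in each degree \cite{Br1}.

The group $H_q(F)$ is free of rank two for $q\geq1$ \cite{BG}. More precisely, the homomorphism $F\times F\to F$ given by the two halves of the interval makes $H_*(F)$ an associative algebra without unit. Let $e\in H_0(F)$ be the class of a point. By \cite{Br2}, there is a basis $\alpha,\beta$ of $H_1(F)$ with
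\begin{equation}\label{eq:brown}
e\alpha=0=\beta e,\qquad \alpha e=\alpha,\qquad e\beta=\beta,
\end{equation}
and the alternating products $\alpha_q=\alpha\beta\alpha\cdots$ and $\beta_q=\beta\alpha\beta\cdots$ of length $q$ form a basis of $H_q(F)$.

The group $T$ acts on $\DD=\ZZ[\frac12]/\ZZ$. For $k\geq1$ it is transitive on $k$-tuples of distinct points in a given cyclic order. The stabiliser of such a tuple is $F^k$, with one factor for each complementary arc (see \cite{CFP}). The homology of $T$ is computed in \cite{GS}. It is finitely generated in each degree, with $H_1(T)=0$ and $H_2(T)\cong\ZZ^2$.

\section{Categories of labelled trees}\label{sec:trees}

We now define the three types of groups, and show that they include the examples above.

\subsection{Labels}
Let $\Gamma$ be a group of permutations of a set $X$. A \emph{copy} of $X$ is a set $X'$ together with a $\Gamma$-orbit of bijections $X\to X'$. For a finite set $S$, let $\cY(S)$ be the groupoid of copies $X'$ equipped with an injection $S\to X'$. Its classifying space is $\Inj(S,X)_{h\Gamma}$.

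For the basilica type, we fix two transitive permutation groups, each with a chosen point $a$. For the dendrite and Vicsek types, we fix a $2$-transitive permutation group $\Gamma$, two points $a\neq b$ of $X$, and an involution $s\in\Gamma$ exchanging them.

These choices determine \emph{standard} objects of $\cY(S)$. If $S$ has one element, the standard object is $X$ with $S$ sent to $a$. If $S$ has two elements and we are in the dendrite or Vicsek case, it is $X$ with $S$ sent onto $\{a,b\}$, where the two ways of doing so are identified by means of $s$. Because $s^2=1$, this object is natural with respect to bijections of $S$. If we forget either element of $S$, it becomes the standard object for the remaining one.

\begin{defn}
A \emph{labelled tree} is a non-empty finite tree, coloured in the basilica case, together with an object $X_v$ of $\cY_v=\cY(\text{edges at }v)$ for each vertex $v$. A point of $X_v$ is \emph{free} if it is not the image of an edge. The \emph{size} of a labelled tree is its number of vertices.
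\end{defn}

Thus $B\cY_v=Y_v$. For small $v$, the standard label is the base point of $Y_v$.

\subsection{Expansions}
The \emph{sites} of a labelled tree $\sigma$ are
\begin{itemize}
\item its free points, for the basilica type;
\item its free points and its edges, for the dendrite type;
\item its free points and its half-edges, for the Vicsek type.
\end{itemize}
To expand $\sigma$ at a free point, we attach there an edge ending in a new leaf with the standard label. To expand at an edge or a half-edge, we insert in it a new bivalent vertex with the standard label.

After expanding at a site $x$, the other sites of $\sigma$ persist. The remaining sites of the new tree are the \emph{children} of $x$. Iterating, we obtain a forest of \emph{descendants}, whose roots are the sites of $\sigma$. An \emph{expansion} of $\sigma$ is a finite set $A$ of descendants which is closed under taking parents. Expansions at distinct sites commute, so $A$ determines a labelled tree $\sigma_A$ with one new vertex for each element of $A$. This construction is natural in isomorphisms, and $(\sigma_A)_{A'}=\sigma_{A\cup A'}$.

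Let $\cC$ be the category of labelled trees in which a morphism $\sigma\to\sigma'$ is an expansion $A$ of $\sigma$ together with an isomorphism $\sigma_A\cong\sigma'$. The undercategory $\sigma/\cC$ is equivalent to the poset of expansions of $\sigma$, which is closed under finite unions. Hence every morphism is an epimorphism, and any two morphisms with the same source fit into a commutative square. By transitivity the label of any leaf is isomorphic to the standard one. Leaves can therefore be removed one at a time, and it follows that $\cC$ is connected.

\begin{defn}
The group of basilica, dendrite or Vicsek type associated to the given data is $G=\pi_1B\cC$.
\end{defn}

Lemma \ref{lem:fractions} now gives $B\cC\simeq BG$. It also shows that, for any base object $\sigma$, an element of $G$ is a triple $(A,A',\varphi\colon\sigma_A\cong\sigma_{A'})$, taken up to simultaneous expansion.

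\subsection{Comparison with rearrangement groups}
For $T$ acting on $\DD$ we choose $a=0$, $b=\frac12$, and the rotation $s$ by $\frac12$. For $\Sigma_n$ we let $s$ be a transposition.

\begin{prop}
The group $R_n$ is the group of basilica type associated to $T$ and $\Sigma_n$. The groups $T_A$ and $G_n$ are the groups of dendrite type associated to $T$ and to $\Sigma_n$. The group $W_n$ is the group of Vicsek type associated to $\Sigma_n$.
\end{prop}

\begin{proof}
Let $L$ be the limit space. We first single out its \emph{nodes}. In case (a) these are the vertices of the graphs, together with the circles traced out by directed cycles. In case (b) they are the circles traced out by red cycles. In cases (c) and (d) they are the centres of stars. The vertices on a circle form a copy of $\DD$, by repeated bisection of edges. The branches at any other node form a copy of $\{1,\dots,n\}$.

Let $\sigma$ be the one-vertex labelled tree given by the central node of the base graph. Each of its descendants determines a \emph{piece} of $L$. In case (a), the piece at a free point of a vertex is the cell of a loop, and the piece at a free point of a circle is the numbered bouquet of $n-1$ such cells attached there. In the other cases each piece is a single cell, which is blue in case (b).

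By the replacement rules, the piece at a site consists of a new node with its standard label and of the pieces at the children of that site. So the descendants correspond bijectively to the non-central nodes. For each expansion $A$, the space $L$ is the union of the nodes of $\sigma_A$ and the pieces at its sites.

A triple $(A,A',\varphi)$ now defines a bijection of $L$. It sends nodes to nodes according to $\varphi$, using on each circle the dyadic homeomorphism prescribed by $\varphi$. It sends each piece to the corresponding piece by the canonical homeomorphism. In cases (b) and (c), we compose this with the reversal whenever $\varphi$ reverses the direction of the edge. The resulting bijection is unchanged by simultaneous expansion. For a reversed edge, this holds because the reversal acts by $s$ on the new node and canonically on the new pieces.

This bijection is a rearrangement. To see this, expand each reversed edge once. Then cut each circle of $\sigma_A$ into standard dyadic arcs which are mapped linearly onto standard dyadic arcs and whose interior dyadic points are free. Such an arc, together with the pieces at its interior points, is a cell on which the map is canonical. This produces a graph pair diagram.

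We have thus defined a homomorphism from $G$ to the rearrangement group. If a triple induces the identity, then $A$ and $A'$ are the same set of nodes and $\varphi$ is the identity, so the homomorphism is injective. Given a graph pair diagram, the nodes present in its two graphs form expansions $A$ and $A'$. The graph isomorphism induces an isomorphism $\sigma_A\cong\sigma_{A'}$ which gives back the same homeomorphism. So the homomorphism is surjective.
\end{proof}

\section{The filtration by size}\label{sec:layers}

Let $\cC_N\subset\cC$ be the full subcategory of labelled trees of size at most $N$. In this section we determine the stable homotopy type of the layers
\[
\gr_N\cC=(B\cC_N)_+/(B\cC_{N-1})_+ .
\]
The first layer is $(B\Gamma\amalg B\Gamma')_+$ for the basilica type and $B\Gamma_+$ otherwise, so we assume $N\geq2$.

Let $t$ be an unlabelled tree with $N$ vertices, coloured in the basilica case. We define a simplicial complex $K(t)$ recording the ways in which vertices can be deleted from $t$. For the basilica and dendrite types, a simplex is a non-empty set of pairwise non-adjacent small vertices. For the Vicsek type, it is a non-empty set of small vertices, together with a choice, for each of them, of a neighbour lying outside the set. We write $v(I)$ for the set of vertices of $t$ underlying a simplex $I$.

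For a set $U$ of small vertices, let $K(t,U)$ be the subcomplex of those $I$ with $v(I)\subset U$, and put
\[
M(t,U)=\bigwedge_{v\notin U}\widehat Y_v,\qquad S(t,U)=\cof\big(|K(t,U)|_+\to S^0\big).
\]
In particular $S(t,\varnothing)=S^0$.

\begin{prop}\label{prop:layers}
For $N\geq2$ there is an equivalence
\[
\Sigma^\infty\gr_N\cC\;\simeq\;\bigvee_{(t,U)}\Sigma^\infty\big(M(t,U)\wedge S(t,U)\big)_{h\Aut(t,U)},
\]
indexed by the isomorphism classes of pairs consisting of a tree $t$ with $N$ vertices and a set $U$ of small vertices of $t$.
\end{prop}

The proposition is obtained by combining two lemmas. Both concern the pointed space
\[
Z(t)=\cof\Big(\big(\hocolim_{I\in K(t)}\ \prod_{v\notin v(I)}Y_v\big)_+\longrightarrow\big(\prod_vY_v\big)_+\Big).
\]
Here the maps in the diagram go from a simplex to its faces, and insert base points.

\begin{lem}\label{lem:elementary}
There is an equivalence $\gr_N\cC\simeq\bigvee_tZ(t)_{h\Aut(t)}$.
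\end{lem}

\begin{proof}
By Lemma \ref{lem:layers}, $\gr_N\cC$ is the cofibre of $(B\cA)_+\to(B\cG)_+$. Here $\cG$ is the groupoid of labelled trees of size $N$, and $\cA$ is the category of non-invertible morphisms with target in $\cG$.

Call a morphism \emph{elementary} if it expands only sites of its source, and let $\cA^{el}\subset\cA$ be the corresponding full subcategory. For a non-empty expansion $A$ of $\sigma$, let $A^\flat$ consist of the elements having a child in $A$. Then $\sigma\to\sigma_A$ factors as
\[
\sigma\to\sigma_{A^\flat}\to\sigma_A,
\]
and the second morphism lies in $\cA^{el}$. If $A'$ is an expansion of $\sigma_A$, then $(A\cup A')^\flat\subset A\cup (A')^\flat$. Since all morphisms are epimorphisms, the factorisation is therefore functorial. It gives a retraction $\cA\to\cA^{el}$ and a natural transformation from the identity to this retraction. Hence we may replace $\cA$ by $\cA^{el}$.

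Consider an elementary morphism whose target has underlying tree $t$. The vertices that it creates are small. For the basilica and dendrite types they are pairwise non-adjacent. For the Vicsek type, each has a distinguished old neighbour, namely the vertex carrying the expanded site. So they form a simplex $I$ of $K(t)$. Moreover, each of them comes with a \emph{trivialisation}, meaning an isomorphism of its label with the standard one. Conversely, a simplex $I$ together with trivialisations on $v(I)$ determines an elementary morphism, up to unique isomorphism of the source: one deletes the vertices of $v(I)$. Factorisations of this morphism correspond to passing to a face of $I$ and restricting the trivialisations.

Now map $\cG$ and $\cA^{el}$ to the groupoid of unlabelled trees with $N$ vertices. The homotopy fibre of $\cG$ over $t$ is $\prod_v\cY_v$. That of $\cA^{el}$ is the Grothendieck construction of the functor sending $I$ to the groupoid of labellings of $t$ trivialised on $v(I)$. This groupoid is equivalent to $\prod_{v\notin v(I)}\cY_v$. The classifying space of a Grothendieck construction is the homotopy colimit \cite{Th}, and the lemma follows.
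\end{proof}

For a pointed space $Y$, the splitting $\Sigma^\infty_+Y\simeq\Sigma^\infty S^0\vee\Sigma^\infty Y$ is natural in $Y$. We call the resulting map $\Sigma^\infty Y\to\Sigma^\infty_+Y$, and any smash product of such maps with identities, the \emph{canonical section}.

\begin{lem}\label{lem:split}
There is an $\Aut(t)$-equivariant equivalence
\[
\bigvee_U\Sigma^\infty M(t,U)\wedge S(t,U)\longrightarrow\Sigma^\infty Z(t).
\]
On the summand $U$ it is the canonical section, followed by the map
\begin{equation}\label{eq:standard}
\big(\prod_{v\notin U}Y_v\big)_+\wedge S(t,U)\longrightarrow Z(t)
\end{equation}
which gives the vertices of $U$ their standard labels and identity trivialisations.
\end{lem}

\begin{proof}
Split $\Sigma^\infty_+Y_v$ at every small vertex and multiply out. This gives equivalences
\[
\Sigma^\infty_+\prod_{v\notin v(I)}Y_v\;\simeq\;\bigvee_{U\supset v(I)}\Sigma^\infty M(t,U),
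\]
natural in $t$ and in $I$, including $I=\varnothing$. So the diagram defining $\Sigma^\infty Z(t)$ is a wedge of diagrams, one for each $U$. The diagram for $U$ is constant with value $\Sigma^\infty M(t,U)$ on $K(t,U)$, and zero on the other simplices. As $K(t,U)$ is closed under faces, this diagram is left Kan extended from $K(t,U)$. Its homotopy colimit is therefore $\Sigma^\infty M(t,U)\wedge|K(t,U)|_+$. Taking cofibres proves both assertions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:layers}]
Take homotopy orbits for $\Aut(t)$ in Lemma \ref{lem:split} and apply Lemma \ref{lem:elementary}.
\end{proof}

\section{Groups of basilica type}\label{sec:B}

Each splitting theorem will be proved by constructing a map of filtered spectra into $\Sigma^\infty_+B\cC$ and checking it on layers. This suffices because the filtrations are exhaustive and start from zero. We begin with the basilica type.

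\begin{proof}[Proof of Theorem \ref{thm:B}]
If $t$ has at least three vertices, then no two leaves are adjacent. So $K(t,U)$ is a simplex for $U\neq\varnothing$, and $S(t,U)$ is contractible. The same holds when $t$ is the tree $t_2$ with two vertices and $U$ has one element. If $U$ consists of both vertices of $t_2$, then $K(t_2,U)$ is two points and $M(t_2,U)\wedge S(t_2,U)=S^1$. By Proposition \ref{prop:layers}, the $N$-th layer is therefore stably the wedge of the spaces $E(t)_{h\Aut(t)}$ for the trees with $N$ vertices, with one additional circle if $N=2$.

For each $t$ with $N\geq2$ vertices, consider the composite
\[
\Sigma^\infty E(t)_{h\Aut(t)}\longrightarrow\Sigma^\infty_+\big(\prod_vY_v\big)_{h\Aut(t)}\longrightarrow\Sigma^\infty_+B\cC_N .
\]
The first map is the canonical section. The second comes from the inclusion of the groupoid of labelled trees of shape $t$. We place the source in filtration $N$. By Lemma \ref{lem:split}, the induced map to the $N$-th layer is the inclusion of the summand $(t,\varnothing)$.

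Next, give both vertices of $t_2$ their standard labels. The resulting object $\sigma$ receives elementary morphisms $\sigma'\to\sigma\leftarrow\sigma''$ from the two one-vertex trees. This zigzag is an arc in $B\cC_2$ joining the two components of $B\cC_1=B\Gamma\amalg B\Gamma'$. The union of $B\cC_1$ and the arc is a filtered subspace, equivalent to $B\Gamma\vee B\Gamma'$. Its first layer is that of $\cC$. Its second layer is a circle, and by Lemma \ref{lem:split} this is the additional circle found above.

Together these maps induce an equivalence on every layer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basilica}]
Apply Theorem \ref{thm:B} with $\Gamma=T$ and $\Gamma'=\Sigma_2$. For a vertex of colour $\Sigma_2$, the space $\widehat Y_v$ is $S^0$ if $v$ has valence two, and is contractible otherwise. So the only trees which contribute are the barycentric subdivisions of trees with at least one edge, the original vertices having colour $T$.

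By Section \ref{sec:thompson}, the components of $\Inj(S,\DD)_{hT}$ correspond to the cyclic orders on $S$. Cutting the circle at the points of $S$ identifies each component with a product of copies of $BF$, indexed by the corners, compatibly with rotations. The wedge over $t$ in Theorem \ref{thm:B} thus becomes a wedge over plane trees $p$, with summands
\[
\Big(\bigwedge_{\text{corners at leaves}}BF\ \wedge\bigwedge_{\text{other corners}}BF_+\Big)_{h\Aut(p)} .
\]

Walking around $p$ gives a cyclic order on all its corners. The group $\Aut(p)$ acts on them freely by rotations, and acts on the smash product by permuting the factors. Since $H_*(F)$ is free abelian, the chain complex of each factor is equivalent to its homology. Hence the reduced homology of the summand is
\[
H_*\Big(\Aut(p);\ \bigotimes_{\text{corners at leaves}}\widetilde H_*(F)\ \otimes\bigotimes_{\text{other corners}}H_*(F)\Big).
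\]

The coefficient module has a basis indexed by the decorations of $p$, where the symbol $1$ stands for $e$. The group permutes this basis up to Koszul signs. For a decoration $t$, the rotation generating its stabiliser cyclically permutes $r(t)$ blocks, each of degree $|t|/r(t)$. It therefore acts by $(-1)^{(r(t)-1)|t|/r(t)}$. Shapiro's lemma now gives the stated formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:infinite}]
Every decorated tree has degree at least two. Those of degree two are the paths whose leaves carry $\alpha_1$ or $\beta_1$ and whose other corners carry $1$. There are three of each length. The one with different symbols contributes $\ZZ$ to $H_2$, and the other two contribute $\ZZ/2$ each. Thus
\[
H_2(T_B)\cong\ZZ^2\oplus\bigoplus_{\ell\geq1}\big(\ZZ\oplus(\ZZ/2)^2\big).
\]

For $R_n$, let $t$ be any of the infinitely many paths whose two leaves have colour $T$. The spaces $Y_v$ at its inner vertices are non-empty. Collapsing them gives a $\ZZ/2$-equivariant map $E(t)\to BF\wedge BF$ which is surjective in homology. It remains surjective in rational homology after taking homotopy orbits. For each $q\geq2$, the class $\alpha_1\otimes\beta_{q-1}$ is non-zero in the rational homology of $(BF\wedge BF)_{h\ZZ/2}$. So each of these paths contributes a summand of positive rank to $H_q(R_n)$.
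\end{proof}

\section{Groups of dendrite and Vicsek type}\label{sec:DV}

For the remaining two types, the summands with $U\neq\varnothing$ in Proposition \ref{prop:layers} need not vanish. We will see that they assemble into the copies of $BF_d$ appearing in Theorem \ref{thm:DV}.

\subsection{Inserting vertices along edges}
Let $\tau$ be a tree with legs. To each inner edge or leg $e$ we assign a category $\cE_e$ as in the following table. We index its objects by an integer $k$, related to the number $m$ of segments as shown.
\[
\begin{array}{c|ccc}
 & \text{inner edge} & \text{leg at a vertex} & \text{the leg of }\eta\\ \hline
\text{dendrite} & \cE_{2,1},\ m=k+1 & \cE_{2,1},\ m=k+1 & \cE_{2,2},\ m=k+1\\
\text{Vicsek} & \cE_{3,2},\ m=2k+2 & \cE_{3,1},\ m=2k+1 & \cE_{3,2},\ m=2k
\end{array}
\]
In every case $B\cE_e\simeq BF_d$. The base point is $k=0$ in the first two columns and $k=1$ in the last. Put
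\[
\cP_\tau=\prod_v\cY_v\times\prod_e\cE_e ,
\]
and let the size of an object be the number of vertices of $\tau$ plus $\sum_ek_e$.

We define a functor $\Phi_\tau\colon\cP_\tau\to\cC$. Given an object, insert $k_e$ bivalent vertices with standard labels along each $e$, and then discard the open ends of the legs. Each discarded end leaves a free point behind. Counting these free points, there are exactly $m$ sites along $e$, arranged in a row. Expanding at one of them inserts one more standard vertex and replaces that site by $d$ consecutive sites of the row. This defines $\Phi_\tau$ on the morphisms of $\cE_e$. Isomorphisms of labels act in the evident way.

The functor $\Phi_\tau$ preserves size and is natural in isomorphisms of $\tau$. It therefore induces a filtered map $(B\cP_\tau)_{h\Aut(\tau)}\to B\cC$.

The size filtration of $B\cP_\tau$ is the product of the filtrations of its factors, each $Y_v$ being placed in filtration one. The base point of each pointed factor lies in its lowest filtration. So the canonical section, applied at the small vertices and at the legs, is an equivariant map of filtered spectra $\Sigma^\infty E(\tau)\to\Sigma^\infty_+B\cP_\tau$. Composing, we obtain a filtered map
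\[
\Phi\colon\bigvee_\tau\Sigma^\infty E(\tau)_{h\Aut(\tau)}\longrightarrow\Sigma^\infty_+B\cC .
\]

Call a family $k=(k_e)$ \emph{proper} if $k_e$ differs from the base point for every leg $e$. A proper family of size $N\geq2$ determines a pair $(t,U)$, where $t$ is the tree produced by $\Phi_\tau$ and $U$ is the set of inserted vertices.

\begin{lem}\label{lem:pairs}
For $N\geq2$, this assignment is an equivalence from the groupoid of pairs $(\tau,k)$, with $k$ proper of size $N$, to the groupoid of pairs $(t,U)$ in Proposition \ref{prop:layers}. Under it, the simplices of $K(t,U)$ correspond to the non-invertible elementary morphisms of $\prod_e\cE_e$ with target $k$.
\end{lem}

\begin{proof}
The inserted vertices have valence one or two in $t$, so they are small. Conversely, let $(t,U)$ be given. The components of the subgraph spanned by $U$ are paths. Each of them joins two vertices outside $U$, or runs from such a vertex to a leaf of $t$, or is all of $t$. Replace it by an inner edge, by a leg, or by $\eta$, respectively, and record its number of vertices. Keep the edges between vertices outside $U$, with $k_e=0$. This construction is inverse to the given one, on isomorphisms as well as on objects.

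An elementary morphism with target $k$ amounts to a collection of disjoint blocks of $d$ consecutive segments. For the dendrite type, a block consists of the two segments beside a vertex of $U$. Two blocks are disjoint exactly when their vertices are distinct and non-adjacent. For the Vicsek type, a block consists of the two segments at a vertex of $U$ and the adjacent segment at one of its neighbours. Two blocks are disjoint exactly when their vertices are distinct and neither is the chosen neighbour of the other. These are the conditions defining $K(t,U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DV}]
We show that $\Phi$ is an equivalence on layers. The layers of $\Sigma^\infty_+B\cP_\tau$ are wedges indexed by the families $k$. Passing to the retract $\Sigma^\infty E(\tau)$ has two effects. At each leg it removes the lowest layer of $B\cE_e$, so that only the proper families remain. At the vertices it replaces $(\prod_vY_v)_+$ by $\bigwedge_v\widehat Y_v$.

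The only proper family of size one belongs to the tree with one vertex and no legs. It contributes $B\Gamma_+$, which maps by the identity to $\gr_1\cC$.

Now let $k$ be proper of size $N\geq2$, with associated pair $(t,U)$. The reduction to elementary morphisms in the proof of Lemma \ref{lem:elementary} applies equally to $\cP_\tau$, and $\Phi_\tau$ preserves elementary morphisms. Since $k$ is proper, the edges and legs at a vertex of $\tau$ correspond bijectively to its edges in $t$. By Lemma \ref{lem:pairs}, the summand $k$ of $\gr_N\cP_\tau$ is therefore
\[
\big(\prod_{v\notin U}Y_v\big)_+\wedge S(t,U).
\]
The functor $\Phi_\tau$ gives the inserted vertices their standard labels and identity trivialisations. So it maps this summand to $Z(t)$ by the map (\ref{eq:standard}). By Lemma \ref{lem:split}, the summand $k$ of the layer of $\Sigma^\infty E(\tau)$ is then mapped identically onto the summand $U$ of $\Sigma^\infty Z(t)$.

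These identifications are natural in $(\tau,k)$. Taking the homotopy colimit over the groupoid of Lemma \ref{lem:pairs} shows that $\Phi$ induces the equivalence of Proposition \ref{prop:layers} on the $N$-th layer.
\end{proof}

\subsection{Consequences}
Let $c(\tau)$ be the number of legs of $\tau$ plus its number of small vertices. Each of these contributes a connected smash factor to $E(\tau)$. Hence the reduced homology of $E(\tau)$, and of its homotopy orbits, vanishes below degree $c(\tau)$.

\begin{proof}[Proof of Corollary \ref{cor:finite}]
(i) A bound on $c(\tau)$ bounds both the number of ends of $\tau$ and its number of bivalent vertices. So only finitely many trees contribute in a given degree. For $\Gamma=T$ or $\Sigma_n$, every factor of $E(\tau)$ has finitely generated homology in each degree, and $\Aut(\tau)$ is finite.

(ii) Let $G$ be any group of dendrite type, and let $A$ be the abelianisation of a point stabiliser in $\Gamma$. There are four trees with $c(\tau)\leq2$. The isolated vertex contributes $H_*(\Gamma)$. A vertex with one leg contributes $A\otimes H_1(F)\cong A^2$ to $H_2$. Two vertices joined by an edge contribute
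\[
\Lambda=(A\otimes A)/\langle x\otimes y+y\otimes x\rangle .
\]

The fourth tree is $\eta$, which contributes the pointed homotopy orbits of the reflection $\rho$ on $BF$. Since the reflection exchanges the two halves of the interval, we have $\rho(xy)=(-1)^{|x||y|}\rho(y)\rho(x)$ in $H_*(F)$. By (\ref{eq:brown}), the kernels of left and right multiplication by $e$ on $H_1(F)$ are spanned by $\alpha$ and $\beta$. So $\rho(\alpha)=\varepsilon\beta$ and $\rho(\beta)=\varepsilon\alpha$ for some sign $\varepsilon$. It follows that $H_1(F)$ is a free $\ZZ[\ZZ/2]$-module of rank one, and that $\rho$ acts by $-1$ on $H_2(F)$. The homotopy orbit spectral sequence then shows that $\eta$ contributes $\ZZ$ to $H_1$ and $(\ZZ/2)^2$ to $H_2$. Altogether,
\[
H_1(G)\cong H_1(\Gamma)\oplus\ZZ,\qquad
H_2(G)\cong H_2(\Gamma)\oplus(\ZZ/2)^2\oplus A^2\oplus\Lambda .
\]
The first formula agrees with the abelianisations found in \cite{Ta1,Ta2}.

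For $\Gamma=T$ we have $H_2(\Gamma)\cong A\cong\ZZ^2$ and $\Lambda\cong\ZZ\oplus(\ZZ/2)^2$. For $\Gamma=\Sigma_n$ we have $A\cong\Lambda\cong\ZZ/2$, while $H_2(\Sigma_n)$ is zero for $n=3$ and $\ZZ/2$ for $n\geq4$. This gives the stated groups.

(iii) The inclusion $\Sigma_n\subset\Sigma_{n+1}$ induces equivariant maps between the spaces $E(\tau)$ for $n$ and for $n+1$. Consider a vertex of valence $k$. If $k\leq n$, the map on $Y_v$ is $B\Sigma_{n-k}\to B\Sigma_{n-k+1}$. If $k=n+1$ it is $\varnothing\to *$, and for larger $k$ both spaces are empty. By Nakaoka's theorem \cite{Na}, $H_i(\Sigma_m)\to H_i(\Sigma_{m+1})$ is always injective, and is bijective for $m\geq2i$. So the cofibre of the map on $\widehat Y_v$ has no reduced homology below degree $(n-k+1)/2$.

Each of the $k$ branches at $v$ contains a leg or a univalent vertex. Hence the smash product of the other factors has no reduced homology below degree $k$. Changing one vertex at a time, we see that the cofibre of the map on $E(\tau)$ has no reduced homology below degree $(n+1)/2$. The same holds for its homotopy orbits. Every summand in Theorem \ref{thm:DV} is therefore mapped isomorphically on $H_q$ when $q+1<(n+1)/2$.
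\end{proof}

\appendix

\section{Two lemmas on classifying spaces}

This appendix contains the two general facts about essentially small categories used above. Both are well known.

\begin{lem}\label{lem:fractions}
Let $\cC$ be a connected category in which every morphism is an epimorphism, and in which any two morphisms with the same source fit into a commutative square. Then $B\cC$ is aspherical. Its fundamental group at $c$ consists of the fractions $g^{-1}f$ with $f,g\colon c\to c'$, modulo the identifications $g^{-1}f=(hg)^{-1}(hf)$.
\end{lem}

\begin{proof}
The hypotheses imply that the class of all morphisms admits a calculus of left fractions \cite[I.2]{GZ}. This gives the description of the automorphism groups in the groupoid $\cC[\cC^{-1}]$.

Let $j$ be the localisation functor. Every object of $c/j$ maps to one given by a morphism of $\cC$ out of $c$, and any two of the latter map to a common object. Two parallel morphisms of $c/j$ have the same image under $j$, so they become equal after composition with a further morphism. Thus $c/j$ is filtered, and hence contractible. By Quillen's Theorem A \cite{Qu}, $Bj$ is an equivalence.
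\end{proof}

Now suppose that the objects of $\cC$ have a size in $\NN$, which is preserved by isomorphisms and strictly increased by all other morphisms. Let $\cC_N$ be the full subcategory of objects of size at most $N$, and $\cG$ the groupoid of objects of size $N$. Let $\cA$ be the category whose objects are the morphisms from $\cC_{N-1}$ to $\cG$ and whose morphisms are the commutative squares.

\begin{lem}\label{lem:layers}
The quotient $(B\cC_N)_+/(B\cC_{N-1})_+$ is equivalent to the cofibre of $(B\cA)_+\to(B\cG)_+$, naturally in size-preserving functors.
\end{lem}

\begin{proof}
There is a functor $\cC_N\to\{0<1\}$ with fibres $\cC_{N-1}$ and $\cG$. The induced map $B\cC_N\to[0,1]$ exhibits $B\cC_N$ as the double mapping cylinder of $B\cC_{N-1}\leftarrow Q\to B\cG$, where $Q$ is the fibre over $\frac12$. The space $Q$ is the realisation of the bisimplicial set of strings
\[
c_0\to\dots\to c_p\to g_0\to\dots\to g_q,\qquad c_i\in\cC_{N-1},\ g_j\in\cG .
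\]
This is $\hocolim_{g\in\cG}B(\cC_{N-1}/g)$, which is naturally equivalent to $B\cA$ over $B\cG$ by \cite{Th}. Collapsing $B\cC_{N-1}$ gives the result.
\end{proof}

\end{document}
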